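\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Growth Rate Of The Group Generated By Powers Of Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mapping class group lattice points in Teichm\"uller space grow like $e^{hR}$, where $h$ is the dimension, and Han showed that Dehn twist lattice points grow like $e^{\frac h2R}$. We prove that for sufficiently divisible $K$, the entire subgroup generated by $K$-th powers of Dehn twists has growth rate arbitrarily close to $\frac h2$. Hence the Arzhantseva--Cashen lower bound for infinite normal subgroups is optimal. We also show that convolution with a ball of lattice points has norm $e^{(\frac h2+o(1))R}$ on $\ell^2$. Finally, we prove an analogue of the cogrowth formulas of Grigorchuk and Sullivan for all purely pseudo-Anosov subgroups and all subgroups of growth rate at least $h-1$.
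\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $S$ be an orientable surface of genus $g$ with $n$ punctures, and suppose $h=6g-6+2n>0$. The mapping class group $\Mod$ acts by isometries on the Teichm\"uller space $\T$ with its Teichm\"uller metric $d$. Fix $o\in\T$. For a subgroup $\Gamma\le\Mod$ put
\begin{align*}
\B_R=\{f\in\Mod\mid d(o,fo)\le R\},\qquad
\delta(\Gamma)=\limsup_{R\to\infty}\frac1R\log|\Gamma\cap\B_R|.
\end{align*}
The growth rate $\delta(\Gamma)$ does not depend on $o$. For the whole group it equals $h$.

\begin{theorem}[Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}]\label{ABEM}
The ratio $|\B_R|/e^{hR}$ converges to a positive number as $R\to\infty$.
\end{theorem}

See \cite{Maher} for punctured surfaces. The case $h=2$ is classical. For Dehn twists the exponent drops by a factor of two.

\begin{theorem}[Han \cite{Han}]\label{Han}
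For large $R$, the number of Dehn twists in $\B_R$ lies between two positive multiples of $e^{\frac h2R}$.
\end{theorem}

Han found the same exponent for conjugacy classes of high powers of pseudo-Anosov maps \cite{HanpA}. Dowdall and Masur found it for the set of all multi-twists and for the set of finite order elements \cite{DM}. It also appears as a lower bound for normal subgroups.

\begin{theorem}[Arzhantseva and Cashen \cite{AC}, see also \cite{Coulon}]\label{AC}
Every infinite normal subgroup $N\le\Mod$ satisfies $\delta(N)>\frac h2$.
\end{theorem}

These results raise two questions. How much faster than the twists themselves does a group generated by twists have to grow? And is $\frac h2$ the true threshold for normal subgroups?

For free groups and hyperbolic surfaces the corresponding threshold is sharp \cite{Grig,BMT}, and it has a spectral meaning. The formulas of Grigorchuk \cite{Grig} and of Elstrodt, Patterson and Sullivan \cite{Sullivan} show that the spectral radius of a quotient determines the growth rate of the subgroup precisely above half of the ambient rate. These arguments rely on negative curvature. Teichm\"uller space contains product regions with the sup metric, in which many twists can be performed at the price of one. The twists about a single pants decomposition already generate an abelian group of growth rate $\frac h2$, so the product regions cannot be treated as an error term.

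\subsection{Statement of Main Results}
For $K\ge1$ let $\DT_K$ be the normal subgroup generated by the $K$-th powers $T_\alpha^K$ of all Dehn twists.

\begin{theorem}\label{Main}
For every $\eta>0$ there is $K_0$ such that for every positive multiple $K$ of $K_0$,
\begin{align*}
\frac h2<\delta(\DT_K)<\frac h2+\eta .
\end{align*}
In particular $\delta(\DT_{k!})\to\frac h2$ as $k\to\infty$.
\end{theorem}

\begin{corollary}\label{Normal}
The infimum of the growth rates of infinite normal subgroups of $\Mod$ is $\frac h2$, and it is not attained.
\end{corollary}

We obtain Theorem \ref{Main} from a stronger spectral estimate. Let $\rho_\Gamma(R)$ be the norm of the operator
\begin{align*}
F\longmapsto\sum_{f\in\B_R}F(\,\cdot\,f)\quad\text{on }\ell^2(\Gamma\backslash\Mod),
\qquad\text{and let}\quad
\theta(\Gamma)=\limsup_{R\to\infty}\frac1R\log\rho_\Gamma(R).
\end{align*}
Thus $\theta(\Gamma)$ is the growth rate of the spectral radius of the Schreier graph with generating set $\B_R$. One always has $\delta(\Gamma)\le\theta(\Gamma)$, and what we prove is $\theta(\DT_K)<\frac h2+\eta$. For other subgroups we have the following cogrowth formula.

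\begin{theorem}\label{Cogrowth}
Every subgroup $\Gamma\le\Mod$ satisfies
\begin{align*}
\max\{\delta(\Gamma),\tfrac h2\}\le\theta(\Gamma)\le\max\{\delta(\Gamma),h-1\}.
\end{align*}
In particular $\theta(\Gamma)=\delta(\Gamma)$ if $\delta(\Gamma)\ge h-1$. If the stabilizer in $\Gamma$ of every simple closed curve is amenable, for instance if $\Gamma$ is purely pseudo-Anosov, then
\begin{align*}
\theta(\Gamma)=\max\{\delta(\Gamma),\tfrac h2\}.
\end{align*}
\end{theorem}

Some hypothesis on stabilizers is needed for the last formula, see Remark \ref{Example}. The case of the trivial subgroup gives a Kunze--Stein estimate for balls.

\begin{corollary}\label{KS}
For $1\le p\le2$, convolution with the indicator function of $\B_R$ has norm $e^{(\frac hp+o(1))R}$ on $\ell^p(\Mod)$. For every $\eta>0$ there is $C$ such that for all $R\ge0$ and all finite $E,F\subset\Mod$,
\begin{gather*}
|\{(e,f)\in E\times F\mid d(eo,fo)\le R\}|\le Ce^{(\frac h2+\eta)R}\sqrt{|E||F|},\\
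|E\cdot\B_R|\ge C^{-1}e^{(h-\eta)R}\,|E|.
\end{gather*}
\end{corollary}

So every finite set of lattice points expands at the full rate $h$. Behrstock and Minsky proved the rapid decay property of $\Mod$ for word length \cite{BM}, but this does not give Corollary \ref{KS}. In fact rapid decay fails for Teichm\"uller length, since the amenable group $\langle T_\alpha\rangle$ grows exponentially. The corollary says that it survives for balls, up to a subexponential factor. An earlier example separating radial from full rapid decay is in \cite{BPP}.

The proofs go by induction on $h$. We cut geodesics into windows of a fixed length, and call a window a \emph{gate} if a definite proportion of it is thick. The other windows lie mostly in product regions. There we combine the inductive hypothesis with the weight $\ell(\alpha)^{-1/2}$ of Eskin and Mirzakhani \cite{EM}. At gates, the thin triangles theorem of Dowdall, Duchin and Masur \cite{DDM} lets us argue as Haagerup did for trees \cite{Haagerup}. For $\DT_K$, the gates are oriented using the quotient of the curve graph studied by Dahmani, Hagen and Sisto \cite{DHS}.

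Our method only detects exponential rates, and it leaves the following open.

\begin{question}
Does $\delta(\DT_K)\to\frac h2$ without a divisibility assumption, and at what speed? Is the factor $e^{o(R)}$ in Corollary \ref{KS} bounded by a polynomial?
\end{question}

\begin{question}
What is $\theta(\Gamma)$ when $\delta(\Gamma)<h-1$ and $\Gamma$ has nonamenable curve stabilizers?
\end{question}

Section \ref{Background} collects the results we quote. Section \ref{Thin} bounds the contribution of the thin part. Theorem \ref{Cogrowth} and Corollary \ref{KS} are proved in section \ref{Proof Cogrowth}. Section \ref{Quotient} concerns the curve graph modulo $\DT_K$, and section \ref{Proof Main} contains the proof of Theorem \ref{Main} and Corollary \ref{Normal}.

\section{Background}\label{Background}

\subsection{Teichm\"uller space}
A curve always means an isotopy class of essential, non-peripheral simple closed curves. Let $\ell_x(\alpha)$ be the hyperbolic length of $\alpha$ at $x\in\T$. The $\epsilon$-thick part $\T^\epsilon$ consists of the points at which all curves have length at least $\epsilon$. Wolpert's inequality states that
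\begin{align}\label{Wolpert}
\ell_y(\alpha)\le e^{2d(x,y)}\ell_x(\alpha).
\end{align}
McMullen \cite{McMullen} constructed a $\Mod$-invariant K\"ahler metric on $\T$ that has bounded geometry and is bi-Lipschitz to $d$. Let $m$ be its volume, and let $B(x,r)$ denote the open ball for $d$. There are $c_0,c_1\ge1$ such that for all $x$ and all $r\ge1$,
\begin{align}\label{bounded geometry}
c_1^{-1}\le m(B(x,r))\le e^{c_0r}.
\end{align}
Since $\Mod$ acts cocompactly on $\T^\epsilon$, Theorem \ref{ABEM} gives
\begin{align}\label{thick count}
m(B(x,r)\cap\T^\epsilon)\le C(\epsilon)e^{hr}\qquad(x\in\T^\epsilon,\ r\ge0).
\end{align}
For a disconnected surface, Teichm\"uller space is the product over the components, with the sup metric and the product measure. A pair of pants contributes a point. For every curve $\alpha$, the space $\T(S\setminus\alpha)$ has dimension $h-2$.

\subsection{Product regions}
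Give the upper half plane $\Hyp$ the metric $|dz|/(2\im z)$. For a curve $\alpha$ let $U_\alpha=\{x\in\T\mid\ell_x(\alpha)\le\epsilon_0\}$, where $\epsilon_0$ is small enough that each point lies in at most $\frac h2$ of these sets.

\begin{theorem}[Minsky \cite{Minsky}]\label{Product}
For small $\epsilon_0$ there are $c>0$ and, for each $\alpha$, a map
\begin{align*}
\Pi=(p,z)\colon U_\alpha\to\T(S\setminus\alpha)\times\Hyp,\qquad \im z(x)=1/\ell_x(\alpha),
\end{align*}
that changes distances by at most $c$ when the target has the sup metric.
\end{theorem}

We take $p(x)$ to be the surface obtained by cutting $x$ along the geodesic $\alpha$ and attaching half-infinite cylinders. This map is $\Stab(\alpha)$-equivariant. It is at bounded distance from the Fenchel--Nielsen projection used in \cite{Minsky}, since both surfaces are uniformly quasiconformal to $x$ off a collar of $\alpha$.

\subsection{The curve graph}
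Let $\C$ be the curve graph, with the usual modification when $h=2$. For $x,y\in\T$ let $d_\C(x,y)$ be the least distance in $\C$ between a systole of $x$ and a systole of $y$. We write $O(1)$ for a quantity bounded in terms of $S$ alone.

By Masur and Minsky \cite{MM1}, $\C$ is hyperbolic, the systole map is coarsely Lipschitz, and it sends Teichm\"uller geodesics to uniform unparametrized quasi-geodesics. In particular
\begin{align}\label{no backtracking}
d_\C(x,w)+d_\C(w,y)=d_\C(x,y)+O(1)\qquad(w\in[x,y]).
\end{align}
For curves $u,v$ that both intersect a curve $\beta$, let $d_\beta(u,v)$ be the diameter of the union of their annular projections. It is bounded in terms of the intersection number $i(u,v)$, and $d_\beta(u,u)\le1$. By the bounded geodesic image theorem \cite{MM2} there is $M_0\ge1$ such that $d_\beta(u,v)\le M_0$ whenever every vertex of some geodesic from $u$ to $v$ intersects $\beta$.

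\subsection{Thin triangles}

\begin{theorem}[Dowdall, Duchin and Masur {\cite[Theorem A and Section 3]{DDM}}]\label{DDM}
For $\epsilon>0$ and $0<\vartheta<1$ there are $C_1,L,\kappa>0$ with the following property. Let $I$ be a subsegment of a geodesic $[x,y]$. Suppose that $I$ has length $W\ge L$ and that a proportion at least $\vartheta$ of $I$ lies in $\T^\epsilon$. Then:
\begin{enumerate}
\item for every $z\in\T$, some point of $I$ is within $C_1$ of $[x,z]\cup[y,z]$;
\item the endpoints of $I$ are at $d_\C$-distance at least $\kappa W$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rafi {\cite[Theorem 7.1]{Rafi}}]\label{Fellow}
If $x,x',z\in\T^\epsilon$ and $d(x,x')\le1$, then the Hausdorff distance between $[x,z]$ and $[x',z]$ is bounded in terms of $\epsilon$ and $S$.
\end{theorem}

\subsection{Powers of Dehn twists}
The following Greendlinger lemma rests on Dahmani's description of $\DT_K$ \cite{Dahmani}.

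\begin{theorem}[Dahmani, Hagen and Sisto {\cite[Section 3]{DHS}}]\label{Greendlinger}
For every $Q>0$ there is $K_0$ such that the following holds for every positive multiple $K$ of $K_0$. There is a complexity function from $\DT_K$ to a well-ordered set such that, for every curve $u$ and every $f\in\DT_K\setminus\{1\}$, there are a curve $\beta$ and $t\in\langle T_\beta^K\rangle$ for which $tf$ has smaller complexity than $f$, and
\begin{align*}
\text{either}\quad i(\beta,u)=0\quad\text{or}\quad d_\beta(u,fu)>Q.
\end{align*}
\end{theorem}

\subsection{Invariant kernels}
Let $k\ge0$ be a bounded measurable function on $\T\times\T$ that is invariant under the diagonal action of $\Gamma$ and supported where $d$ is bounded. It acts on $\Gamma$-invariant functions by $k\phi(x)=\int k(x,y)\phi(y)\,dm(y)$. Let $\|k\|_\Gamma$ be its norm on $L^2(\Gamma\backslash\T)$. This norm is monotone in $k$, subadditive, submultiplicative, and unchanged by passing to the transpose $k^t$. We use three standard facts, which also hold for disconnected surfaces.
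\begin{enumerate}
\item[(K1)] (Schur test.) If $\phi>0$ is $\Gamma$-invariant, $k\phi\le\lambda_1\phi$ and $k^t\phi\le\lambda_2\phi$, then $\|k\|_\Gamma\le\sqrt{\lambda_1\lambda_2}$.
\item[(K2)] If $\lambda>\|k\|_\Gamma$, there is a locally integrable $\Gamma$-invariant $\psi>0$ with $k\psi\le\lambda\psi$. Indeed, take $\psi=\sum_{j\ge0}\lambda^{-j}k^j\phi$ for a positive $\phi\in L^2(\Gamma\backslash\T)$.
\item[(K3)] If $k$ is symmetric and $\Gamma'\le\Gamma$, then $\|k\|_{\Gamma'}\le\|k\|_\Gamma$, by (K1) and (K2). Equality holds if $\Gamma'$ has finite index or if $\Gamma$ is amenable.
\end{enumerate}
Let $A_r$ be the indicator function of $\{d(x,y)<r\}$, and put
\begin{align*}
\hat\theta(\Gamma)=\limsup_{r\to\infty}\frac1r\log\|A_r\|_\Gamma .
\end{align*}

\begin{lemma}\label{Comparison}
For every $\Gamma$ we have $\max\{\delta(\Gamma),\frac h2\}\le\theta(\Gamma)\le\hat\theta(\Gamma)$.
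\end{lemma}

\begin{proof}
Apply the operator defining $\rho_\Gamma(R)$ to the indicator of the trivial coset. The result takes values in the nonnegative integers, has total sum $|\B_R|$, and equals $|\Gamma\cap\B_R|$ at the trivial coset. Hence
\begin{align}\label{lower}
\rho_\Gamma(R)\ge\max\{|\Gamma\cap\B_R|,\ |\B_R|^{1/2}\},
\end{align}
which gives the first inequality.

For $F\ge0$ in $\ell^2(\Gamma\backslash\Mod)$ let $\phi=\sum_{f\in\Mod}F(\Gamma f)1_{B(fo,1)}$. These balls have bounded overlap, so $\|\phi\|\le C\|F\|$. Unfolding gives
\begin{align*}
\langle A_{R+2}\phi,\phi\rangle\ge C^{-1}\sum_{\Gamma e}\sum_{f\in\B_R}F(\Gamma e)F(\Gamma ef).
\end{align*}
The operator defining $\rho_\Gamma(R)$ is self-adjoint with nonnegative entries, so $\rho_\Gamma(R)\le C^3\|A_{R+2}\|_\Gamma$.
\end{proof}

\section{The effect of the thin part on operator norms}\label{Thin}

Let $\mathcal S$ be a $\Gamma$-invariant family of oriented geodesic segments of bounded length. Let $k_{\mathcal S}$ be the indicator function of the open set of pairs $(x,y)$ for which some $[x',y']\in\mathcal S$ has $d(x,x')<1$ and $d(y,y')<1$. We call $\|\mathcal S\|_\Gamma=\|k_{\mathcal S}\|_\Gamma$ the \emph{norm} of the family. It is subadditive under unions and unchanged by reversing all segments.

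Let $\mathcal E_R$ be the family of all segments of length $R$. By \eqref{bounded geometry} and (K1),
\begin{align}\label{trivial}
\|\mathcal E_R\|_\Gamma\le e^{3c_0R}\qquad(R\ge1).
\end{align}

\begin{lemma}\label{Concatenation}
Suppose each member of $\mathcal S$ is a concatenation of members of $\mathcal S_1,\dots,\mathcal S_j$, in this order. Then $\|\mathcal S\|_\Gamma\le c_1^{j}\prod_i\|\mathcal S_i\|_\Gamma$. Consequently, if $c_1\|\mathcal E_R\|_\Gamma\le e^{sR}$ for some $R\ge1$ and $s\ge0$, then $\hat\theta(\Gamma)\le s$.
\end{lemma}

\begin{proof}
Integrating over the unit balls about the $j-1$ break points shows that $k_{\mathcal S}$ is at most $c_1^{j-1}$ times the composition of the kernels $k_{\mathcal S_i}$. For the second statement, a segment of length less than $r$ is a concatenation of at most $r/R$ members of $\mathcal E_R$ and one segment of length less than $R$. So $\|A_r\|_\Gamma\le C(r+1)e^{sr}$.
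\end{proof}

Let $\Gamma_\alpha$ be the image of $\Gamma\cap\Stab(\alpha)$ in the mapping class group of $S\setminus\alpha$. For $s\ge1$, we say that $\Gamma$ \emph{satisfies $P(s,C)$} if for every curve $\alpha$ and every $r\ge1$,
\begin{align*}
\|A_r\|_{\Gamma_\alpha}\le Ce^{(s-1)r}\qquad\text{on }\T(S\setminus\alpha).
\end{align*}
The next lemma shows that twisting about $\alpha$ adds $1$ to the exponent, whatever $\Gamma$ does in the twist direction.

\begin{lemma}\label{Thin blocks}
For $T\ge1$, let $\mathcal U_T$ be the family of segments of length $T$ whose initial point is not $\epsilon_0e^{-2T-2}$-thick. If $\Gamma$ satisfies $P(s,C)$, then
\begin{align*}
\|\mathcal U_T\|_\Gamma\le C'Te^{sT},
\end{align*}
where $C'\ge1$ depends only on $S$, $s$ and $C$.
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ hides constants depending on $S,s,C$. Put $r=T+2$. By \eqref{Wolpert}, $k_{\mathcal U_T}\le\sum_\alpha k_\alpha$, where
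\begin{align*}
k_\alpha(x,y)=1_{U_\alpha}(x)1_{U_\alpha}(y)A_r(x,y).
\end{align*}
Fix $\alpha$ and put $t=r+c+2$. By (K2) there is a $\Gamma_\alpha$-invariant $\psi>0$ on $\T(S\setminus\alpha)$ with $A_t\psi\le2Ce^{(s-1)t}\psi$.

In $\Hyp$, the ball of radius $t$ about $i$ has heights between $e^{-2t}$ and $e^{2t}$. Its Euclidean width at height $y$ is at most $2e^t\sqrt y$. The integral of $\sqrt y$ over this ball is therefore at most a constant times $e^t\int_{e^{-2t}}^{e^{2t}}dy/y=4te^t$. By homogeneity, $A_t\sqrt{\im z}\lesssim te^t\sqrt{\im z}$ everywhere. Balls in the sup metric are products, so $\Psi(u,z)=\psi(u)\sqrt{\im z}$ satisfies
\begin{align*}
A_t\Psi\lesssim Te^{sT}\Psi\qquad\text{on }\T(S\setminus\alpha)\times\Hyp .
\end{align*}

For $x\in U_\alpha$ define $\phi(x)=\int_{B(\Pi x,1)}\Psi$. This is a constant multiple of $\ell_x(\alpha)^{-1/2}\int_{B(p(x),1)}\psi$, so it is invariant under $\Gamma\cap\Stab(\alpha)$. The preimage under $\Pi$ of a unit ball has bounded diameter, hence bounded measure. Thus
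\begin{align*}
k_\alpha\phi(x)\lesssim\int_{B(\Pi x,\,r+c+1)}\Psi\lesssim\int_{B(\Pi x,1)}A_t\Psi\lesssim Te^{sT}\phi(x).
\end{align*}
By (K1), $k_\alpha$ has norm $\lesssim Te^{sT}$ on $L^2((\Gamma\cap\Stab(\alpha))\backslash U_\alpha)$.

Now let $\phi_1,\phi_2\ge0$ lie in $L^2(\Gamma\backslash\T)$, and let $\|\cdot\|_\alpha$ denote the $L^2$ norm on $(\Gamma\cap\Stab(\alpha))\backslash U_\alpha$. Let $\alpha$ run over representatives of the $\Gamma$-orbits of curves. Unfolding gives
\begin{align*}
\langle k_{\mathcal U_T}\phi_1,\phi_2\rangle\lesssim Te^{sT}\sum_\alpha\|\phi_1\|_\alpha\|\phi_2\|_\alpha,
\qquad
\sum_\alpha\|\phi_i\|_\alpha^2\le\frac h2\|\phi_i\|^2 .
\end{align*}
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Given $\epsilon$, $\vartheta$ and $W$, a \emph{window} is a segment of length $W$. It is a \emph{gate} if a proportion at least $\vartheta$ of it lies in $\T^\epsilon$. Let $\mathcal N$ be the family of windows that are not gates.

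\begin{proposition}\label{Non-gates}
Given $s\ge1$, $C$ and $\eta>0$, there are $\epsilon>0$, $\vartheta\in(0,1)$ and an integer $T\ge1$ with the following property. For every positive multiple $W$ of $T$ and every $\Gamma$ satisfying $P(s,C)$,
\begin{align*}
\|\mathcal N\|_\Gamma\le e^{(s+\eta)W}.
\end{align*}
\end{proposition}

\begin{proof}
Choose $T$ with $2c_1C'T\le e^{\eta T/2}$. Set $\epsilon=\epsilon_0e^{-2T-4}$ and $\vartheta=\min\{\frac12,\frac{\eta}{6c_0T}\}$.

Cut a member of $\mathcal N$ into $W/T$ blocks of length $T$. If a block is not in $\mathcal U_T$, its first unit of length lies in $\T^\epsilon$ by \eqref{Wolpert}. So there are fewer than $\vartheta W$ such blocks, and at most $2^{W/T}$ possibilities for their positions. Use \eqref{trivial} for these blocks and Lemma \ref{Thin blocks} for the others. By Lemma \ref{Concatenation},
\begin{align*}
\|\mathcal N\|_\Gamma\le(2c_1C'Te^{sT})^{W/T}\,e^{3c_0T\vartheta W}\le e^{(s+\eta)W}.
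\end{align*}
\end{proof}

Once $\epsilon$ and $\vartheta$ have been chosen in this way, we let $C_1,L,\kappa$ be the constants of Theorem \ref{DDM}, and we always take $W\ge L$. We then fix $\epsilon_1>0$ so that $\T^{\epsilon_1}$ contains $o$ and the $1$-neighborhood of every gate. This is possible by \eqref{Wolpert}, and $\epsilon_1$ depends on $W$.

\section{Proof of Theorem \ref{Cogrowth} and Corollary \ref{KS}}\label{Proof Cogrowth}

\begin{proposition}\label{Reduction}
If $\Gamma$ satisfies $P(s,C)$, then $\hat\theta(\Gamma)\le\max\{s,\delta(\Gamma),\frac h2\}$.
\end{proposition}

Increasing $s$ preserves $P(s,C)$. So we may assume $s>\max\{\delta(\Gamma),\frac h2\}$ and prove that $\hat\theta(\Gamma)\le s$. Fix $\eta>0$, take $\epsilon,\vartheta,T$ from Proposition \ref{Non-gates}, and fix a multiple $W\ge L$ of $T$ with $2c_1\le e^{\eta W}$.

A segment whose length is a multiple of $W$ is divided into consecutive windows. A \emph{gap} is a maximal stretch of these windows containing no gate. The segment is a \emph{$\sigma$-run} if its first and last windows are gates and all its gaps have length less than $\sigma$.

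\begin{lemma}\label{Runs}
There is $C_2$, independent of $\sigma$ and $\ell$, such that the family of $\sigma$-runs of length $\ell$ has norm at most $C_2e^{2s\sigma}e^{(s+\eta)\ell}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on everything fixed so far, but not on $\sigma$, $\ell$ or the points involved. Let $k$ be the kernel of the family, which is symmetric. Fix $x\in\T$ and $z\in\Gamma o$. Suppose $k(x,y)=1$, and let $[x',y']$ be a run witnessing this. The points $x,x',y,z$ are $\epsilon_1$-thick.

By Theorem \ref{DDM}(1), each gate of the run contains a point within $C_1$ of $[x',z]\cup[y',z]$. List these points in order as $p_1,\dots,p_j$, and put $p_0=x'$ and $p_{j+1}=y'$. Consecutive points are at most $\sigma+2W$ apart. Let $i\le j$ be maximal such that $p_i$ is within $C_1$ of $[x',z]$. Then $p_{i+1}$ is within $C_1$ of $[y',z]$. With $a=d(x',p_i)$, we get
\begin{align*}
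d(y',z)&\ge d(y',p_{i+1})+d(p_{i+1},z)-2C_1\\
&\ge(\ell-a)+(d(x',z)-a)-2(\sigma+2W)-2C_1.
\end{align*}
Hence
\begin{align}\label{weight}
e^{-sd(y,z)}\le Ce^{2s\sigma}e^{-s(\ell-2a)}e^{-sd(x,z)}.
\end{align}

By Theorem \ref{Fellow}, $p_i$ is at bounded distance from $[x,z]$. It also satisfies $|d(x,p_i)-a|\le1$. So for given $x$, $z$ and $\lfloor a\rfloor$, the possible points $p_i$ form a subset of $\T^{\epsilon_1}$ of bounded diameter. Since $d(p_i,y)\le\ell-a+1$, the corresponding points $y$ lie in a set of measure at most $Ce^{h(\ell-a)}$, by \eqref{thick count}.

The function $h(\ell-a)-s(\ell-2a)$ is linear in $a$. Its values at $a=0$ and $a=\ell$ are $(h-s)\ell$ and $s\ell$, so it is at most $s\ell$ in between. Summing \eqref{weight} over $\lfloor a\rfloor$ gives
\begin{align*}
\int k(x,y)e^{-sd(y,z)}\,dm(y)\le C(\ell+1)e^{2s\sigma}e^{s\ell}e^{-sd(x,z)}.
\end{align*}
Since $s>\delta(\Gamma)$, the series $\phi(x)=\sum_{\gamma\in\Gamma}e^{-sd(x,\gamma o)}$ converges, and it is $\Gamma$-invariant. Sum the last inequality over $z=\gamma o$ and apply (K1).
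\end{proof}

\begin{proof}[Proof of Proposition \ref{Reduction}]
Choose an integer $M\ge2$ with $2(2s+1)/M\le\eta$, and choose $\sigma_1\ge W$ with $e^{\sigma_1}\ge C_2$. Put $\sigma_j=M^{j-1}\sigma_1$.

Consider a segment whose length $R$ is a multiple of $W$. For some $j\le M$, its gaps of length in $[\sigma_j,\sigma_{j+1})$ have total length at most $R/M$. Take the least such $j$. The number of gaps of length at least $\sigma_j$ is then at most
\begin{align*}
\frac{R}{M\sigma_j}+\frac{R}{\sigma_{j+1}}=\frac{2R}{M\sigma_j}.
\end{align*}
Remove these gaps, and any gap at either end of the segment. What remains is a union of at most $1+2R/(M\sigma_j)$ pieces, each a $\sigma_j$-run.

This decomposition is determined by which windows are gates, so there are at most $2^{R/W}$ patterns. Apply Proposition \ref{Non-gates} to the removed windows and Lemma \ref{Runs} to the runs, noting that $C_2e^{2s\sigma_j}\le e^{(2s+1)\sigma_j}$. By Lemma \ref{Concatenation},
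\begin{align*}
\|\mathcal E_R\|_\Gamma\le(2c_1)^{R/W}e^{(s+\eta)R}e^{(2s+1)(\sigma_M+2R/M)}\le e^{(2s+1)\sigma_M}e^{(s+3\eta)R}.
\end{align*}
For large $R$, Lemma \ref{Concatenation} gives $\hat\theta(\Gamma)\le s+4\eta$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cogrowth}]
By Lemma \ref{Comparison}, it suffices to prove the upper bounds for $\hat\theta$. We use induction on $h$.

Let $Y$ be a component of $S\setminus\alpha$, and let $h_Y$ be the dimension of $\T(Y)$. We may assume that $\hat\theta(\Mod(Y))\le h_Y$, and that $\hat\theta\le h_Y/2$ for the trivial subgroup of $\Mod(Y)$. Both statements are trivial if $Y$ is a pair of pants. Otherwise they follow from the inductive hypothesis and Theorem \ref{ABEM}.

On $\T(S\setminus\alpha)$, the operator $A_r$ is the tensor product of the operators $A_r$ of the components. The group $\prod_Y\Mod(Y)$ has finite index in the mapping class group of $S\setminus\alpha$, and there are finitely many topological types of $\alpha$. By (K3), for each $\eta>0$ there is $C$ such that
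\begin{align*}
\|A_r\|_{\Gamma_\alpha}\le Ce^{(h-2+\eta)r}
\end{align*}
for every $\Gamma$, every $\alpha$ and every $r\ge1$. If $\Gamma_\alpha$ is amenable, (K3) lets us replace it by the trivial group, and we get
\begin{align*}
\|A_r\|_{\Gamma_\alpha}\le Ce^{(\frac h2-1+\eta)r}.
\end{align*}
So every $\Gamma$ satisfies $P(h-1+\eta,C)$, and every $\Gamma$ with amenable curve stabilizers satisfies $P(\frac h2+\eta,C)$. Apply Proposition \ref{Reduction}, note that $\frac h2\le h-1$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KS}]
By Theorem \ref{Cogrowth} for the trivial group, the norm on $\ell^2$ is at most $e^{(\frac h2+o(1))R}$. The norm on $\ell^1$ is $|\B_R|$. The Riesz--Thorin theorem gives the upper bound on $\ell^p$, and testing on a point mass gives the lower bound $|\B_R|^{1/p}$.

The first displayed inequality is the $\ell^2$ bound applied to $1_E$ and $1_F$. For the second, take $F=E\cdot\B_R$. The number of pairs is then $|E||\B_R|$, so
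\begin{align*}
|F|\ge C^{-2}e^{-(h+2\eta)R}|\B_R|^2|E|.
\end{align*}
Now use Theorem \ref{ABEM} and rename $\eta$ and $C$.
\end{proof}

\begin{remark}\label{Example}
Suppose $\alpha$ separates $S$ into subsurfaces $Y,Y'$ with $h_Y,h_{Y'}>0$. Let $\Gamma$ be the group of mapping classes supported in $Y$, which contains $T_\alpha$. By Theorems \ref{ABEM} and \ref{Product}, $\delta(\Gamma)=h_Y+1$. Moreover, up to constants, $\B_R$ meets $e^{h_{Y'}R}$ cosets of $\Gamma$ in $e^{(h_Y+1)R}$ elements each. Testing on a point mass gives $\theta(\Gamma)\ge h_Y+1+\frac12h_{Y'}$. This exceeds both $\delta(\Gamma)$ and $\frac h2$.
\end{remark}

\section{The curve graph modulo powers of Dehn twists}\label{Quotient}

Let $\bar\C=\DT_K\backslash\C$, with its graph metric $\bar d$. The statements in the next lemma come from the methods of \cite{Dahmani,DHS}. We derive them from Theorem \ref{Greendlinger} in order to make the uniformity in $K$ explicit.

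\begin{lemma}\label{Filling}
For every $J>0$ there is $K_0$ such that the following hold for every positive multiple $K$ of $K_0$.
\begin{enumerate}
\item For each curve $\alpha$, the group $\DT_K\cap\Stab(\alpha)$ is generated by the elements $T_\beta^K$ with $i(\beta,\alpha)=0$.
\item Geodesic triangles in $\bar\C$ are thin, with the same constant as in $\C$.
\item If $i(u,v)\le J$, then $\bar d(\bar u,\bar v)=d_\C(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Q\ge3M_0$ such that $d_\beta(u,v)\le Q-M_0$ whenever $i(u,v)\le J$, and apply Theorem \ref{Greendlinger}. Recall that $T_\beta$ fixes every curve that does not intersect $\beta$.

(1) Let $f\ne1$ in $\DT_K$ fix $\alpha$, and apply the theorem with $u=\alpha$. The second alternative is impossible, so $i(\beta,\alpha)=0$. Then $tf$ fixes $\alpha$ and has smaller complexity. The claim follows by induction on complexity.

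(2) Lift the boundary of a geodesic triangle to a path in $\C$ from a vertex $u$ to $fu$, with $f\in\DT_K$. Each side lifts to a geodesic, since the quotient map is $1$-Lipschitz. Keeping $u$ fixed, choose the lift and $f$ so that $f$ has least complexity. Suppose $f\ne1$, and take $\beta$ and $t$ from the theorem.

If every vertex of the path intersects $\beta$, then $d_\beta(u,fu)\le3M_0\le Q$, and neither alternative holds. So $t$ fixes some vertex of the path. Applying $t$ to the part of the path after this vertex gives a lift from $u$ to $tfu$, which contradicts minimality. Hence $f=1$. The triangle is thus the image of a geodesic triangle in $\C$.

(3) Let $D=\bar d(\bar u,\bar v)$. Consider pairs $(v',f)$ such that $v'$ is the image of $v$ under an element of $\DT_K\cap\Stab(u)$, $f\in\DT_K$, and $d_\C(v',fu)\le D$. Such pairs exist with $v'=v$. Take one with $f$ of least complexity. Suppose $f\ne1$, and take $\beta$ and $t$ from the theorem.

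If $i(\beta,u)=0$, the pair $(tv',tf)$ contradicts minimality. If $t$ fixes a vertex on a geodesic from $v'$ to $fu$, then $d_\C(v',tfu)\le D$, and the pair $(v',tf)$ contradicts minimality. In the remaining case $d_\beta(v',fu)\le M_0$. Also $d_\beta(u,v')\le Q-M_0$, because $i(u,v')=i(u,v)$. So $d_\beta(u,fu)\le Q$, and again neither alternative holds.

Hence $f=1$, and $d_\C(u,v)=d_\C(u,v')\le D$. The reverse inequality is clear.
\end{proof}

For $x,y\in\T$ define $\bar d(x,y)$ using systoles, as we did for $d_\C$. By \eqref{Wolpert} and the collar lemma, the intersection number of a systole of $x$ with a systole of $y$ is bounded in terms of $d(x,y)$. So, given $R$, Lemma \ref{Filling} provides $K_0$ such that for all its positive multiples $K$, statements (1) and (2) of the lemma hold and
\begin{align}\label{isometric}
\bar d(x,y)=d_\C(x,y)\qquad\text{whenever }d(x,y)\le2R+2.
\end{align}
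We call such $K$ \emph{adapted to $R$}.

Fix a vertex $\bar z\in\bar\C$. Let $b(x)$ be the least distance from $\bar z$ to the image of a systole of $x$. This function on $\T$ is $\DT_K$-invariant and takes values in the nonnegative integers. For a constant $C_3$ chosen in the next lemma, we call an oriented segment $[x,y]$ \emph{descending} if
\begin{align*}
b(y)\le b(x)-d_\C(x,y)+C_3 .
\end{align*}

\begin{lemma}\label{V shape}
There is $C_3$, depending only on $S$, with the following property. Let $K$ be adapted to $R$. Then every segment of length at most $R$ contains a point $w$ such that each subsegment lying on one side of $w$, oriented towards $w$, is descending.
\end{lemma}

\begin{proof}
By \eqref{isometric}, the image of the segment in $\bar\C$ is a uniform unparametrized quasi-geodesic. The graph $\bar\C$ is uniformly hyperbolic. Let $w$ minimize $b$ on the segment. Its image is a closest point to $\bar z$ on this quasi-geodesic, so
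\begin{align*}
b(x)=b(w)+d_\C(x,w)+O(1)
\end{align*}
for all $x$ on the segment. If $y\in[x,w]$, then \eqref{no backtracking} gives $b(x)-b(y)=d_\C(x,y)+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{Main} and Corollary \ref{Normal}}\label{Proof Main}

We prove by induction on $h$ that $\hat\theta(\DT_K)$ can be made arbitrarily close to $\frac h2$ by a suitable choice of $K$. By (K3), passing to a multiple of $K$ can only decrease the norms $\|A_r\|_{\DT_K}$.

Fix $\eta>0$ and put $s=\frac h2+\eta$. By induction there are $K'$ and $C$ such that
\begin{align*}
\prod_Y\|A_r\|_{\DT_{K'}(Y)}\le Ce^{(s-1)r}
\end{align*}
for every curve $\alpha$ and every $r\ge1$, where $Y$ runs over the components of $S\setminus\alpha$. When $h=2$ this is trivial. If Lemma \ref{Filling}(1) holds for $K$, then $(\DT_K)_\alpha=\prod_Y\DT_K(Y)$. So $\DT_K$ satisfies $P(s,C)$ for every such multiple $K$ of $K'$, with $C$ independent of $K$.

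The remaining parameters are chosen in this order.
\begin{enumerate}
\item Take $\epsilon,\vartheta,T$ from Proposition \ref{Non-gates}, and then $C_1,L,\kappa$ from Theorem \ref{DDM}.
\item Take a multiple $W\ge L$ of $T$ with $4c_1\le e^{\eta W}$. We also require $\kappa W$ to be large in terms of $C_1$ and $S$, as specified in the proof of Lemma \ref{Descending}.
\item Take a multiple $R$ of $W$, to be specified at the end.
\item Take a multiple $K$ of $K'$ that is adapted to $R$.
\end{enumerate}
All norms below are taken with respect to $\DT_K$.

Let $\mathcal D_\ell$ be the family of segments $[x,q]$ of length $\ell$ with the following two properties. First, $[x,q]$ begins and ends with a gate. Second, it extends to a descending segment $[x,y]$ of length at most $R$ that ends with a gate contained in $[q,y]$. This family is $\DT_K$-invariant.

\begin{lemma}\label{Descending}
We have $\|\mathcal D_\ell\|\le C_4e^{\frac h2\ell}$, where $C_4$ is independent of $\ell$, $R$ and $K$.
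\end{lemma}

\begin{proof}
Let $k$ be the kernel of $\mathcal D_\ell$. Its support consists of pairs of $\epsilon_1$-thick points at distance at most $\ell+2$. By \eqref{thick count},
\begin{align*}
\int k(x,x')\,dm(x)\le Ce^{h\ell}\qquad\text{for all }x'.
\end{align*}
By (K1) with $\phi=1$, it remains to bound $\int k(x,x')\,dm(x')$ by a constant.

Fix $x$. Consider all $[x_1,q_1]\in\mathcal D_\ell$ with $d(x,x_1)<1$, together with their extensions $[x_1,y_1]$ as in the definition. We may assume there is at least one. Among all the endpoints $y_1$, choose $y^*$ minimizing $b$. We claim that every $q_1$ is at bounded distance from $[x,y^*]$.

The extensions are descending. So the images of $y_1$ and $y^*$ in $\bar\C$ lie within $O(1)$ of a geodesic from the image of $x$ to $\bar z$. Since $b(y^*)\le b(y_1)$, it follows that
\begin{align*}
\bar d(x_1,y_1)+\bar d(y_1,y^*)=\bar d(x_1,y^*)+O(1).
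\end{align*}
These three points of $\T$ are pairwise within $2R+2$. By \eqref{isometric}, the same relation holds for $d_\C$. Using \eqref{no backtracking}, every $w\in[y_1,y^*]$ therefore satisfies
\begin{align*}
d_\C(x_1,w)\ge d_\C(x_1,y^*)-d_\C(y_1,y^*)-O(1)\ge d_\C(x_1,y_1)-O(1).
\end{align*}
Let $I$ be the gate ending at $q_1$. It is followed by another gate in $[x_1,y_1]$. By Theorem \ref{DDM}(2) and \eqref{no backtracking}, every $w'\in I$ satisfies
\begin{align*}
d_\C(x_1,w')\le d_\C(x_1,y_1)-\kappa W+O(1).
\end{align*}
Hence $d_\C(w,w')\ge\kappa W-O(1)$. The systole map is coarsely Lipschitz, and we take $W$ so large that this inequality forces $d(w,w')>C_1$.

So no point of $I$ is within $C_1$ of $[y_1,y^*]$. By Theorem \ref{DDM}(1), some point of $I$ is within $C_1$ of $[x_1,y^*]$. The points $x,x_1,y^*$ are $\epsilon_1$-thick, so Theorem \ref{Fellow} proves the claim.

We also have $|d(x,q_1)-\ell|\le1$. Thus the points $q_1$ form a set of bounded diameter, and so does the support of $k(x,\cdot)$. The bound depends on $W$, but not on $x$, $\ell$, $R$ or $K$. Now apply \eqref{bounded geometry}.
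\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take a segment of length $R$, divide it into windows, and let $w$ be the point given by Lemma \ref{V shape}. Let $I_1,\dots,I_j$ be the gates among these windows that lie before $w$, in order. If $j\ge2$, the subsegment from the start of $I_1$ to the end of $I_{j-1}$ belongs to some $\mathcal D_\ell$, with the extension ending at the end of $I_j$. The same reasoning applies after $w$ with the orientation reversed. At most one window contains $w$ in its interior.

So the segment is a concatenation of the following pieces:
\begin{itemize}
\item at most one member of some $\mathcal D_\ell$;
\item at most one reversed member of some $\mathcal D_{\ell'}$;
\item at most three other gates;
\item members of $\mathcal N$.
\end{itemize}
Recording the kind of piece to which each window belongs shows that there are at most $4^{R/W}$ patterns. Apply Lemma \ref{Descending} to the first two kinds, \eqref{trivial} to the third, and Proposition \ref{Non-gates} to the fourth. By Lemma \ref{Concatenation},
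\begin{align*}
c_1\|\mathcal E_R\|\le C_5(4c_1)^{R/W}e^{(s+\eta)R}\le C_5e^{(\frac h2+3\eta)R},
\end{align*}
where $C_5$ is independent of $R$ and $K$.

Now choose $R$ so that $C_5\le e^{\eta R}$, and then choose $K$. Lemma \ref{Concatenation} gives $\hat\theta(\DT_K)\le\frac h2+4\eta$. This completes the induction.

By (K3), the same bound holds for every positive multiple of $K$. Lemma \ref{Comparison} gives
\begin{align*}
\delta(\DT_K)\le\theta(\DT_K)\le\hat\theta(\DT_K),
\end{align*}
which proves the upper bound after renaming $\eta$. The lower bound is Theorem \ref{AC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Normal}]
The groups $\DT_K$ are infinite and normal, so the infimum is at most $\frac h2$ by Theorem \ref{Main}. By Theorem \ref{AC}, every infinite normal subgroup has growth rate strictly greater than $\frac h2$.
\end{proof}

\end{document}
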